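\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{array,booktabs}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=.4em}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathrm N}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\V}{\mathcal V}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

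\title[Extreme values of quadratic Hecke $L$-functions]
{A short proof of the abundance of extreme values of quadratic Hecke
$L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field whose finite-order Hecke $L$-functions satisfy
GRH. Dong and Liu proved that, in a ray class family of quadratic
characters with conductor norm of order $X$, at least $X^{1-o(1)}$ members
satisfy
\[
 L\left(\frac12+\frac A{\log_2X},\chi\right)
 \geq\exp\left\{(e^{-A}+o(1))\sqrt{\frac{\log X\log_3X}{\log_2X}}\right\}.
\]
We give a short proof. The resonator is a finite Euler product from which
the terms with small coefficients are deleted, and one application of
Markov's inequality shows that the deletion is harmless. No prime blocks,
binomial estimates, energy bounds or diagonal selections are needed.
The proof also makes the $o(1)$ in the threshold explicit, and it finds
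the characters among those indexed by prime ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the number of quadratic Hecke $L$-functions that are
extremely large at the central point or just to its right. Dong and Liu
\cite[Theorem~1.1]{DL} showed under GRH that there are $X^{1-o(1)}$ of them
in a family of size about $X$. The longest part of their proof builds a set
of ideals, one block of primes at a time, with prescribed cardinality, large
G\'al sum and small square energy. We replace that set by one defined by a
single inequality, and we recover the whole theorem.

Fix a number field $K$. Ideals are nonzero and integral unless otherwise
indicated, $\p$ is always a prime ideal, and $\N$ is the absolute norm.
With $\log_j$ denoting the $j$th iterate of the logarithm, put
\[
 \V(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}},\qquad
 \sigma_A(X)=\frac12+\frac A{\log_2X},\qquad
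 \eta(X)=\frac{\log_4X}{\log_3X}.
\]
The family is that of \cite{DL}, and Section~\ref{sec:family} recalls its
definition. Its index set $\Om$ consists of the squarefree ideals in the
trivial narrow ray class to a fixed modulus, and each $\fa\in\Om$ carries a
primitive quadratic character $\chi_\fa$. Let
\[
 \Om(X)=\{\fa\in\Om:X<\N\fa\leq2X\},\qquad
 \Om^*(X)=\{\fa\in\Om(X):\fa\text{ is prime}\}.
\]
By $\mathrm{GRH}_K$ we mean the Riemann hypothesis for the $L$-functions of
all Hecke characters of $K$ of finite order.

\begin{theorem}\label{thm:main}
Assume $\mathrm{GRH}_K$ and fix $A_0\geq0$. As $X\to\infty$, the following
bounds hold uniformly for $0\leq A\leq A_0$.
\begin{enumerate}
\item We have
\[
 \max_{\fa\in\Om^*(X)}L(\sigma_A(X),\chi_\fa)\geq\exp\{(e^{-A}+o(1))\V(X)\}.
\]
\item If $0<c<1$ is fixed, then
\[
 \#\{\fa\in\Om^*(X):L(\sigma_A(X),\chi_\fa)\geq e^{ce^{-A}\V(X)}\}
 \geq X^{1-o(1)}.
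\]
\item More precisely,
\[
 \#\{\fa\in\Om^*(X):L(\sigma_A(X),\chi_\fa)\geq e^{(1-4\eta(X))e^{-A}\V(X)}\}
 \geq X^{1-o(1)}.
\]
\end{enumerate}
\end{theorem}

Since $\Om^*(X)\subset\Om(X)$, this contains all three parts of
\cite[Theorem~1.1]{DL}, with their uniformity in $A$. The function
$4\eta(X)$ takes the place of an unspecified function tending to zero.
The rational case reads as follows.

\begin{corollary}
Assume GRH for Dirichlet $L$-functions and fix $A\geq0$. At least
$X^{1-o(1)}$ primes $p\equiv1\pmod8$ in $(X,2X]$ satisfy
\[
 L\bigl(\sigma_A(X),(\tfrac{8p}{\cdot})\bigr)
 \geq\exp\{(1-4\eta(X))e^{-A}\V(X)\}.
\]
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main}(iii) for the family of Section~\ref{sec:family}
with $K=\mathbb Q$, $d=2$ and $\q=(8)$.
\end{proof}

\subsection{Earlier work}

The resonance method is due to Soundararajan \cite{Sound}. Long resonators
were introduced by Aistleitner \cite{Aistleitner}, and Bondarenko and Seip
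\cite{BS} used them to reach the scale $\V$. Our weights at the primes are
those of \cite{BS}, up to normalization and range. The sharp constants for
G\'al sums were found by de la Bret\`eche and Tenenbaum \cite{BT}, whose
block construction is the basis of \cite{DL}.

For quadratic Dirichlet $L$-functions at the centre, under GRH, the
coefficient of $\V(X)$ was $1/2$ in the work of Darbar and Maiti \cite{DM}
and was raised to $1$ by Dong, Wang, Zhang and Zhao \cite{DWZZ}.
The corresponding results for conductors $8p$ are in Gao \cite{Gao} and in
\cite{DWZZprime}. From these last two papers, and from the function field
part of \cite{DL}, we take the idea of averaging over primes. It costs
nothing in a count of size $X^{1-o(1)}$. The preprint \cite{GaoGauss} states
the coefficient $\sqrt2$ for the central maximum over $\mathbb Q(i)$.
It gives no count, and we do not use it.

The argument closest to ours is in the paper of Dong, Wang, Zhang and Zhao
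on small central values \cite[Sections~2--3]{DWZZsmall}. Four devices used
below appear there: a product measure on pairs of indices, the omission of
the smallest primes, an Euler product bound for the fourth moment, and
partial summation against a monotone weight. Their resonator is still cut
down by a quota in each block of primes, as in \cite{BS}. This requires a
count of its support and a large deviation bound in every block.
Dong and Zhao \cite[Lemma~5.1]{DZ} use Markov's inequality to keep a
proportion of the main term when a short resonator is cut off by the size
of the index.

The step we have not seen in these works is to cut off a long resonator by
the size of its \emph{coefficients}. It is an instance of the typical set
principle of information theory, and it makes the blocks unnecessary.
Table~\ref{tab:comparison} compares the resulting proof with the original.
No result from the papers discussed above is used in it. We do not treat
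the other theorems of \cite{DL}, on function fields and on fixed points
$\sigma>1/2$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{The steps of the two proofs.}\label{tab:comparison}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.21\textwidth}
                  >{\raggedright\arraybackslash}p{.39\textwidth}
                  >{\raggedright\arraybackslash}p{.32\textwidth}@{}}
\toprule
Step & Dong--Liu \cite{DL} & This note\\
\midrule
Character average & Contour integral for squarefree ideals, with local
 densities & Prime ideal theorem\\
Resonator & Quotas in prime blocks, completed to an exact cardinality
 & One cutoff on the coefficients\\
Truncated G\'al sum & Binomial estimates in each block, then Rankin's trick
 & Euler product and Markov's inequality\\
Fourth moment & Energy of Hamming balls & Euler product\\
Limiting constant & Diagonal selections & Explicit parameters\\
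\bottomrule
\end{tabular}
\end{table}

\subsection{Outline of the proof}

We average $L(\sigma,\chi)$ against $R_\chi^2$, where
$R_\chi=\sum_{\fm\in\mathcal M}r(\fm)\chi(\fm)$ is part of the expansion of
$\prod_\p(1+r(\p)\chi(\p))$. Square arguments of $\chi$ contribute
nonnegative terms. The other arguments are negligible if
$\sum_{\fm\in\mathcal M}r(\fm)$ is a little below $X^{1/8}$. We arrange that
$\sum_\fm r(\fm)^2=X^{o(1)}$, and we take
\[
 \mathcal M=\{\fm:r(\fm)^2\geq1/M\},\qquad M=X^{1/4-o(1)}.
\]
The required bound is then immediate from $r(\fm)\leq\sqrt M\,r(\fm)^2$.

Without the cutoff, the square terms would give a gain of about
$\exp\{2\sum_\p r(\p)\N\p^{-\sigma}\}$. When these terms are viewed as a
probability measure, the mean of $\log r(\fm)^{-2}$ is about
$\sum_\p r(\p)^2\log r(\p)^{-2}$. If this is slightly less than $\log M$,
Markov's inequality shows that enough of the gain survives. The fourth
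moment of $R_\chi$ is $X^{o(1)}$, so Cauchy--Schwarz turns the gain into a
count.

Sections~\ref{sec:family}--\ref{sec:analytic} contain the arithmetic and
analytic preliminaries. Apart from basic class field theory, they rely on
three textbook results: the functional equation, and the prime ideal theorem
and Lindel\"of bound under GRH. The resonator is built in
Section~\ref{sec:gal}, and the theorem is proved in
Section~\ref{sec:central}.

From now on $X$ is large, $0\leq A\leq A_0$, and
\[
 \ell_j=\log_jX,\qquad \sigma=\sigma_A(X)\in[\tfrac12,1],\qquad
 \V=\V(X),\qquad \eta=\frac{\ell_4}{\ell_3},\qquad \eps=\frac1{\ell_3}.
\]
Thus $\eps=o(\eta)$, and $X^\eps$ exceeds every fixed power of $\ell_1$.
Implied constants may depend on $K$, the family and $A_0$, but not on $A$.

\section{The family of characters}\label{sec:family}

Let $d$ be a totally positive integer of $K$ such that the set $S$ of primes
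where $d$ has odd valuation contains every prime above $2$. Let $\q$ be an
ideal whose set of prime divisors is $S$. We suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each $\alpha\equiv1\pmod\q$ is a square in $K_\p$ for all $\p\in S$;
\item each totally positive unit congruent to $1$ modulo $\q$ is a square.
\end{enumerate}
The pair $(d,\q)$ in \cite[Section~2]{DL} is chosen to have these properties,
and our proof applies to any such pair. To obtain one, put into $S$, for each
nonsquare class of totally positive units, a prime at which that class is
not a local square. If the exponents in $\q$ are large, then (a) holds and
implies (b).

Let $\Om$ be the set of squarefree ideals $\fa$ having a totally positive
generator $\alpha_\fa\equiv1\pmod\q$. Let $\chi_\fa$ be the primitive ideal
character of $K(\sqrt{d\alpha_\fa})/K$, with the value zero at ramified
primes. By (b), it does not depend on the generator. Its infinite type is
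trivial because $d\alpha_\fa$ is totally positive.

Write $\psi$ and $\fc$ for the character and the conductor of $K(\sqrt d)/K$.
By (a), the two extensions have the same completions at the primes of $S$,
where they ramify. A prime outside $S$ is odd, so it ramifies in
$K(\sqrt{d\alpha_\fa})$ exactly when it divides $\fa$, and then tamely.
Hence $\chi_\fa$ has conductor $\fc\fa$. It vanishes on ideals not coprime
to $\q$, and the splitting law in quadratic extensions gives
\begin{equation}\label{eq:symbol}
 \chi_\fa(\fn)=\psi(\fn)\Bigl(\frac{\alpha_\fa}{\fn}\Bigr)
 \qquad\text{for }(\fn,\q)=1,
\end{equation}
where the last factor is the Jacobi symbol of $K$.

\section{Averages over prime ideals}\label{sec:average}

Let $\rho$ be a narrow ray class character modulo $\ff$. Under
$\mathrm{GRH}_K$, the prime ideal theorem \cite[Theorem~5.15]{IK} gives
\begin{equation}\label{eq:pit}
 \sum_{\N\p\leq t}\rho(\p)\log\N\p
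 =t\,\one_{\rho\text{ trivial}}+O_K\bigl(t^{1/2}\log^2(t\N\ff)\bigr)
 \qquad(t\geq2).
\end{equation}
The error term absorbs both the prime powers and the $O(\log\N\ff)$ arising
when $\rho$ is imprimitive. Orthogonality modulo $\q$ shows that
$W=\sum_{\fa\in\Om^*(X)}\log\N\fa\asymp X$. We average with the notation
\[
 \av{f(\fa)}=\frac1W\sum_{\fa\in\Om^*(X)}f(\fa)\log\N\fa .
\]

\begin{lemma}\label{lem:average}
Assume $\mathrm{GRH}_K$. If $\fn$ is not the square of an ideal, and $w$ is
nonnegative and nondecreasing on $[X,2X]$, then
\[
 \av{w(\N\fa)\chi_\fa(\fn)}\ll w(2X)X^{-1/2}\log^2(X\N\fn).
\]
\end{lemma}

\begin{proof}
We may suppose that $(\fn,\q)=1$. As in \cite[Section~3]{DL}, we read the
Jacobi symbol as a character of ray classes. Let $G$ be the narrow ray class
group modulo $\q\fn$, and let $G_0$ be the kernel of its map to the narrow
ray class group modulo $\q$. Thus $G_0$ consists of the classes of the
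fractional ideals $(\alpha)$ with $\alpha$ totally positive, prime to $\fn$
and congruent to $1$ modulo $\q$. By (b), the rule
$\lambda((\alpha))=(\frac\alpha\fn)$ defines a character of $G_0$.

This character is nontrivial. Indeed, some $\p$ divides $\fn$ to an odd
power. Choose an integer $\alpha$ that is a nonresidue modulo $\p$, and is
$1$ modulo $\q$ and modulo the other primes of $\fn$. Adding a large multiple
of $\N(\q\fn)$ makes it totally positive, and then $\lambda((\alpha))=-1$.

The function on $G$ equal to $\lambda$ on $G_0$ and to zero elsewhere is the
mean of the characters $\rho$ of $G$ extending $\lambda$. All of them are
nontrivial. A prime not dividing $\q\fn$ lies in $\Om$ exactly when its class
lies in $G_0$. Hence \eqref{eq:symbol} and \eqref{eq:pit} give
\[
 \sum_{\fa\in\Om^*(X),\ \N\fa\leq t}\chi_\fa(\fn)\log\N\fa
 \ll X^{1/2}\log^2(X\N\fn)\qquad(X\leq t\leq2X).
\]
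Insert $w$ by partial summation and divide by $W$.
\end{proof}

\section{The functional equation and the Lindel\"of bound}\label{sec:analytic}

We use the approximate functional equation in the form of Hecke's theta
integral, in which the weights are visibly positive and monotone.

\begin{lemma}\label{lem:afe}
There are positive numbers $\theta_\fa\asymp1$ and positive nondecreasing
functions $w_\fk$ on $[X,2X]$ such that
\begin{equation}\label{eq:afe}
 \theta_\fa L(\sigma,\chi_\fa)=\sum_\fk\chi_\fa(\fk)\,w_\fk(\N\fa)
 \qquad(\fa\in\Om(X)).
\end{equation}
They satisfy
\begin{enumerate}
\item $w_\fk(t)\ll X^{1/4}(\N\fk)^{-1-1/\ell_1}$ for every $\fk$;
\item $w_\fk(t)\gg(\N\fk)^{-\sigma}$ when $\N\fk\leq\sqrt X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ have discriminant $D_K$, with $r_1$ real and $r_2$ complex places.
Put $C=|D_K|\N\fc\geq1$ and
\[
 \gamma(s)=\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
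           \bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2},\qquad
 \Lambda(s)=(C\N\fa)^{s/2}\gamma(s)L(s,\chi_\fa).
\]
By Hecke's theorem \cite[Sections~3.8 and~5.10]{IK}, $\Lambda$ is entire and
decays rapidly in vertical strips. Up to a constant it is the quotient of the
completed zeta functions of $K(\sqrt{d\alpha_\fa})$ and $K$, so
$\Lambda(s)=\Lambda(1-s)$. Apply Cauchy's formula in the strip
$-1\leq\Re s\leq2$ and reflect the left edge. This gives
\begin{equation}\label{eq:cauchy}
 \Lambda(\sigma)=\frac1{2\pi i}\int_{\Re s=2}\Lambda(s)
 \Bigl(\frac1{s-\sigma}+\frac1{s-1+\sigma}\Bigr)ds .
\end{equation}

The factor $\gamma$ is the Mellin transform of the multiplicative convolution
$\phi$ of $r_1$ copies of $2e^{-\pi x^2}$ and $r_2$ copies of $e^{-2\pi x}$.
Like these functions, $\phi$ is positive and decreasing. The bracket in
\eqref{eq:cauchy} equals $\int_1^\infty(v^\sigma+v^{1-\sigma})v^{-s}\,dv/v$.
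Expanding the Dirichlet series and using Mellin inversion, with absolute
convergence throughout, we find
\[
 \Lambda(\sigma)=\sum_\fk\chi_\fa(\fk)\,
   \Phi\Bigl(\frac{\N\fk}{\sqrt{C\N\fa}}\Bigr),\qquad
 \Phi(x)=\int_1^\infty\phi(xv)(v^\sigma+v^{1-\sigma})\frac{dv}v .
\]
The function $\Phi$ is positive and decreasing. With $b=1+1/\ell_1$, we have
$v^\sigma\leq v^\sigma+v^{1-\sigma}\leq2v^b$ for $v\geq1$. Therefore
\[
 \Phi(x)\leq2\gamma(b)x^{-b}\quad(x>0),\qquad
 \Phi(x)\geq x^{-\sigma}\int_1^\infty\phi(v)\frac{dv}v\quad(0<x\leq1).
\]
Take $w_\fk(t)=X^{-\sigma/2}\Phi(\N\fk/\sqrt{Ct})$ and
$\theta_\fa=(C\N\fa/X)^{\sigma/2}\gamma(\sigma)$. The two bounds for $\Phi$
give (i) and (ii), since $X^{(b-\sigma)/2}\ll X^{1/4}$.
\end{proof}

Under $\mathrm{GRH}_K$ one has the Lindel\"of bound
$L(\frac12+it,\chi_\fa)\ll_\delta(\N\fa\,(|t|+2))^\delta$ for every
$\delta>0$; see \cite[Corollary~5.20]{IK}. The Phragm\'en--Lindel\"of
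principle extends it to $\frac12\leq\Re s\leq2$. In particular,
\begin{equation}\label{eq:lindelof}
 L(\sigma,\chi_\fa)\ll_\delta X^\delta\qquad(\fa\in\Om(X)).
\end{equation}

\section{A weighted G\'al sum}\label{sec:gal}

Define
\[
 y=\frac{\ell_1\ell_2}{4\ell_3},\qquad u_\p=\log\frac{\N\p}y,\qquad
 \mathcal P=\{\p:\ell_3^2<u_\p\leq\ell_2/\ell_3\},
\]
and for $\p\in\mathcal P$ put
\[
 r(\p)=\frac{e^{-u_\p/2}}{u_\p}=\frac{\sqrt y}{u_\p\sqrt{\N\p}} .
\]
Extend $r$ multiplicatively to the set $\mathcal U$ of squarefree products of
primes in $\mathcal P$. Let
\[
 M=X^{1/4-\eps},\qquad
 \mathcal M=\{\fm\in\mathcal U:r(\fm)^2\geq1/M\},
\]
\[
 B=\sum_{\fm\in\mathcal M}r(\fm),\qquad
 D=\sum_{\fm\in\mathcal U}r(\fm)^2=\prod_{\p\in\mathcal P}(1+r(\p)^2).
\]
Both $B$ and $D$ are at least $1$. For $\fm,\fn\in\mathcal U$, write
$\fm\sd\fn=[\fm,\fn]/(\fm,\fn)$ for the product of the primes dividing
exactly one of them.

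Directly from the definitions, each $\p\in\mathcal P$ satisfies
\begin{equation}\label{eq:local}
 \log\N\p=(1+O(\eps))\ell_2,\qquad r(\p)\leq\eps^2,\qquad
 \log r(\p)^{-2}=u_\p+2\log u_\p\leq(1+2\eps)u_\p .
\end{equation}
The last step uses $\log u_\p\leq\sqrt{u_\p}\leq\eps u_\p$.
In particular $\ell_1<\N\p<\ell_1^2$. So every $\fm\in\mathcal U$ is coprime
to $\q$ and to the members of $\Om^*(X)$, and Chebyshev's bound gives
\begin{equation}\label{eq:height}
 \log\N\fm\ll\ell_1^2\qquad(\fm\in\mathcal U).
\end{equation}

\begin{proposition}\label{prop:gal}
For large $X$, the following estimates hold.
\begin{enumerate}
\item $D\leq X^{\eps^2}$ and $B^2\leq X^{1/4-\eps/2}$.
\item Uniformly for $0\leq A\leq A_0$,
\[
 \mathcal G:=\sum_{\substack{\fm,\fn\in\mathcal M\\ \N(\fm\sd\fn)\leq M}}
 \frac{r(\fm)r(\fn)}{\N(\fm\sd\fn)^\sigma}
 \geq D\exp\{(1-3\eta+O(\eps))e^{-A}\V\}.
\]
\end{enumerate}
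\end{proposition}

\begin{proof}
Mertens' estimate $\sum_{\N\p\leq t}(\log\N\p)/\N\p=\log t+O(1)$ and partial
summation give
\[
 \sum_{\p\in\mathcal P}\frac{\log\N\p}{u_\p\N\p}
 =\int_{\ell_3^2}^{\ell_2/\ell_3}\frac{du}u+O(1)=\ell_3-3\ell_4+O(1).
\]
By \eqref{eq:local}, it follows that
\[
 T:=\sum_{\p\in\mathcal P}\frac1{u_\p\N\p}
 =(1-3\eta+O(\eps))\frac{\ell_3}{\ell_2},
\]
and also that $(\N\p)^{1/2-\sigma}=(1+O(\eps))e^{-A}$ on $\mathcal P$.
Put $g_\p=2r(\p)(\N\p)^{-\sigma}$. Then
\begin{align}
 \sum_{\p\in\mathcal P}r(\p)^2u_\p
  &=yT=(1-3\eta+O(\eps))\frac{\ell_1}4,\label{eq:cost}\\
 \sum_{\p\in\mathcal P}g_\p
  &=(1+O(\eps))\,2e^{-A}\sqrt y\,T=(1-3\eta+O(\eps))e^{-A}\V.\label{eq:gain}
\end{align}

Since $u_\p>\eps^{-2}$, equation \eqref{eq:cost} yields
$\log D\leq\sum_\p r(\p)^2\leq\eps^2\ell_1$. On $\mathcal M$ we have
$r(\fm)\leq\sqrt M\,r(\fm)^2$, so
$B^2\leq MD^2\leq X^{1/4-\eps+2\eps^2}$. This proves (i).

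For (ii), start from the unrestricted sum. A prime divides neither, both or
exactly one of $\fm,\fn$, so
\[
 \mathcal G_0:=\sum_{\fm,\fn\in\mathcal U}
 \frac{r(\fm)r(\fn)}{\N(\fm\sd\fn)^\sigma}
 =\prod_{\p\in\mathcal P}(1+r(\p)^2+g_\p)
 =D\exp\Bigl\{(1+O(\eps))\sum_{\p\in\mathcal P}g_\p\Bigr\}.
\]
Here we used $r(\p)^2+g_\p\ll\eps$. In view of \eqref{eq:gain} and
$\log(1/\eps)\ll\eps\V$, it is enough to prove that
$\mathcal G\geq\eps\,\mathcal G_0$.

Choose a pair $\fm,\fn\in\mathcal U$ at random, with probability proportional
to its term in $\mathcal G_0$, and put
\[
 Z=\log r([\fm,\fn])^{-2}+\log\N(\fm\sd\fn).
\]
Both summands are nonnegative, and $r(\fm),r(\fn)\geq r([\fm,\fn])$.
Thus every pair with $Z\leq\log M$ is counted in $\mathcal G$.

By the product formula, $\p$ divides both ideals with probability at most
$r(\p)^2$, in which case it adds $\log r(\p)^{-2}$ to $Z$. It divides exactly
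one with probability at most $g_\p$, in which case it adds
$\log r(\p)^{-2}+\log\N\p\ll\ell_2$. By \eqref{eq:local}, \eqref{eq:cost}
and \eqref{eq:gain},
\[
 \mathbf EZ\leq(1+2\eps)\sum_{\p\in\mathcal P}r(\p)^2u_\p+O(\ell_2\V)
 =(1-3\eta+O(\eps))\frac{\ell_1}4\leq\Bigl(\frac14-2\eps\Bigr)\ell_1,
\]
because $\eps=o(\eta)$. Markov's inequality now gives
\[
 \frac{\mathcal G}{\mathcal G_0}\geq\mathbf P(Z\leq\log M)
 \geq1-\frac{1/4-2\eps}{1/4-\eps}\geq\eps .\qedhere
\]
\end{proof}

\section{Counting the large values}\label{sec:central}

For $\fa\in\Om^*(X)$, the resonator is the real number
\[
 R_\fa=\sum_{\fm\in\mathcal M}r(\fm)\chi_\fa(\fm).
\]

\begin{lemma}\label{lem:moments}
Assume $\mathrm{GRH}_K$. For large $X$,
\[
 \av{R_\fa^2}\leq2D,\qquad \av{R_\fa^4}\leq2D^6,\qquad
 \av{\theta_\fa L(\sigma,\chi_\fa)R_\fa^2}\geq c_0\,\mathcal G,
\]
where $c_0>0$ is independent of $X$ and $A$.
\end{lemma}

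\begin{proof}
Expand $R_\fa^2$ and $R_\fa^4$. By Lemma~\ref{lem:average} with $w=1$,
\eqref{eq:height} and Proposition~\ref{prop:gal}(i), the products that are
not squares contribute
\[
 \ll B^4X^{-1/2}\ell_1^4\leq X^{-\eps}\ell_1^4=o(1)
\]
to either average. The square products contribute positive terms, so we may
enlarge $\mathcal M$ to $\mathcal U$ in their sum. This gives $D$ for the
second moment. For the fourth, each prime divides none, two or all of the
four ideals, which gives $\prod_\p(1+6r(\p)^2+r(\p)^4)\leq D^6$.

By \eqref{eq:afe}, the third average equals
\[
 \sum_{\fm,\fn\in\mathcal M}r(\fm)r(\fn)
 \sum_\fk\av{w_\fk(\N\fa)\chi_\fa(\fk\fm\fn)} .
\]
Lemmas~\ref{lem:average} and~\ref{lem:afe}(i) bound the terms in which
$\fk\fm\fn$ is not a square by
\[
 \ll B^2X^{-1/4}\sum_\fk\frac{\ell_1^4+\log^2\N\fk}{(\N\fk)^{1+1/\ell_1}}
 \ll X^{-\eps/2}\ell_1^5=o(1),
\]
since $\zeta_K(1+1/\ell_1)\ll\ell_1$ and $\zeta_K''(1+1/\ell_1)\ll\ell_1^3$.
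All other terms are nonnegative. Among them, keep only $\fk=\fm\sd\fn$, for
the pairs counted in $\mathcal G$. For these,
$\chi_\fa(\fk\fm\fn)=\chi_\fa([\fm,\fn])^2=1$, and
$w_\fk(\N\fa)\gg(\N\fk)^{-\sigma}$ by Lemma~\ref{lem:afe}(ii). Their total is
$\gg\mathcal G$. As $\mathcal G\geq1$, it absorbs the $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\eta\to0$, assertion (iii) implies (i) and (ii). Put
\[
 H=\exp\{(1-4\eta)e^{-A}\V\},\qquad
 \mathcal H=\{\fa\in\Om^*(X):L(\sigma,\chi_\fa)\geq H\}.
\]
The values $L(\sigma,\chi_\fa)$ are real and $0<\theta_\fa\ll1$. Hence the
ideals outside $\mathcal H$ contribute at most
$O(H\av{R_\fa^2})=O(HD)$ to the third average in Lemma~\ref{lem:moments}.
By Proposition~\ref{prop:gal}(ii),
\[
 \frac{\mathcal G}{HD}\geq\exp\{(\eta+O(\eps))e^{-A}\V\}\longrightarrow\infty
\]
uniformly in $A$. The ideals in $\mathcal H$ therefore contribute at least
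$c_0\mathcal G/2\geq1$.

Fix $\delta>0$. By \eqref{eq:lindelof}, Cauchy--Schwarz and the fourth moment
bound,
\[
 1\leq\av{\one_{\mathcal H}(\fa)\,\theta_\fa L(\sigma,\chi_\fa)R_\fa^2}^2
 \ll_\delta X^{2\delta}\av{\one_{\mathcal H}(\fa)}\av{R_\fa^4}
 \ll X^{2\delta}\,\frac{\#\mathcal H\,\log X}X\,D^6 .
\]
Since $D\leq X^{\eps^2}$ and $\eps\to0$, we obtain
$\#\mathcal H\geq X^{1-3\delta}$ for all large $X$, uniformly for
$0\leq A\leq A_0$. As $\delta$ is arbitrary, this proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aistleitner}
C.~Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta
function along vertical lines}, Math. Ann. \textbf{365} (2016), 473--496.

\bibitem{BS}
A.~Bondarenko and K.~Seip, \emph{Large greatest common divisor sums and
extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166}
(2017), 1685--1701.

\bibitem{BT}
R.~de la Bret\`eche and G.~Tenenbaum, \emph{Sommes de G\'al et applications},
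Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 104--134.

\bibitem{DM}
P.~Darbar and G.~Maiti, \emph{Large values of quadratic Dirichlet
$L$-functions}, arXiv:2406.01519.

\bibitem{DL}
Z.~Dong and L.~Liu, \emph{Extreme values of quadratic Hecke $L$-functions
over global fields}, arXiv:2609.16807.

\bibitem{DWZZ}
Z.~Dong, W.~Wang, H.~Zhang and S.~Zhao, \emph{Extreme values of quadratic
Dirichlet $L$-functions}, arXiv:2607.20408.

\bibitem{DWZZprime}
Z.~Dong, W.~Wang, H.~Zhang and S.~Zhao, \emph{Extreme values of quadratic
Dirichlet $L$-functions with prime-related moduli}, arXiv:2607.25403.

\bibitem{DWZZsmall}
Z.~Dong, W.~Wang, H.~Zhang and S.~Zhao, \emph{Small nonzero central values of
Dirichlet $L$-functions}, arXiv:2612.27895.

\bibitem{DZ}
Z.~Dong and S.~Zhao, \emph{Large values of Dirichlet $L$-functions and their
derivatives}, arXiv:2612.07569.

\bibitem{Gao}
P.~Gao, \emph{Large values of quadratic Dirichlet $L$-functions of
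prime-related moduli}, arXiv:2606.15635.

\bibitem{GaoGauss}
P.~Gao, \emph{Large values of quadratic Hecke $L$-functions with
prime-related moduli of the Gaussian field}, arXiv:2609.23390.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc.
Colloq. Publ., vol.~53, American Mathematical Society, Providence, RI, 2004.

\bibitem{Sound}
K.~Soundararajan, \emph{Extreme values of zeta and $L$-functions},
Math. Ann. \textbf{342} (2008), 467--486.

\end{thebibliography}

\end{document}
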